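\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Representation Mixing and Baryon Decay Amplitudes in Closed Form
in the Skyrme Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the representation mixing in the meson decay amplitudes of the $SU(3)$
Skyrme model exactly. Each eigenstate of the flavor-broken rigid rotator
carries a number $\mu$ and a finite vector $v$. We prove that $\mu-\mu'$ times
the amplitude between two eigenstates is an explicit bilinear form in $v$ and
$v'$, so that no sum over multiplets and no overlap integral remains. The
identity holds for every spin, isospin and strangeness and at any strength of
symmetry breaking. It determines all decays of the decuplet and the
antidecuplet into the octet. For $\Theta^+\to NK$ and
$N_{\overline{10}}\to N\eta,N\pi$ the amplitudes become elementary functions of
the two energies and the endpoint values of the two wave functions. For the
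parameters of Lee and Park, their squares differ from the three-multiplet
values by $7\%$ to $27\%$.
\end{abstract}

\maketitle

The report of a narrow $\Theta^+$ \cite{leps} drew attention to the exotic
multiplets of the chiral soliton model, in which a light antidecuplet had been
predicted \cite{pra,dpp}. Later experiments have mostly not confirmed the state
\cite{hicks}, but the model calculation of its width left a problem behind. The
small width comes from a cancellation between three collective operators. The
strange quark mass mixes each baryon with infinitely many $SU(3)$
representations, and small admixtures can compete with what is left after the
cancellation.

Yabu and Ando \cite{ya} showed how to diagonalize the symmetry-breaking
Hamiltonian numerically, and its perturbation series was studied in \cite{psw}.
Weigel \cite{weigel} computed widths numerically from the leading operator,
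with about ten multiplets and a breathing mode. Analytic amplitudes for all
three operators were obtained to first order in the mixing \cite{ekp,pra2}. The
corrections are large, and for $N_{\overline{10}}\to N\pi$ the linearized width
even turns negative \cite{pra2}. Lee and Park \cite{lp} diagonalized the
Hamiltonian among three multiplets for each spin and inserted the eigenvectors
into the amplitudes. To our knowledge the amplitudes with complete mixing have
so far been available only as numerical integrals or truncated double sums.

In this note we evaluate them in closed form. The kind of formula we obtain has
a precedent for scalar equations. Certain integrals of two prolate spheroidal
functions are fixed by endpoint values and by the eigenvalues of Slepian's
integral operator \cite{slepian,xry}, and similar identities exist for Mathieu
functions \cite{dlmf}. The baryon problem is a matrix equation, and the two
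states obey different equations of different sizes. We therefore use a
monodromy coefficient in place of the integral operator.

The collective Hamiltonian with leading-order symmetry breaking is
$H=M_0(J)+h/2I_2$, where $M_0(J)$ does not depend on the representation and
\begin{equation}
h=C_2+\tfrac23\,g\,(1-D_{88})=C_2+g\,(1-|A_{33}|^2),\qquad g>0 .
\end{equation}
Here $A\in SU(3)$,
$D_{\alpha\beta}=\frac12{\rm tr}(\lambda_\alpha A\lambda_\beta A^\dagger)$, and
$g=3I_2|\alpha|$ in the notation of \cite{lp}. We denote the eigenvalues of $h$
by $E$ and put $\kappa=2\sqrt g$. The amplitude for $B'\to B+\varphi$ is
$3p_i\langle B|O_{\varphi i}|B'\rangle$, with \cite{anw,bpg,dpp}
\begin{equation}
O_{\varphi i}=G_0D_{\varphi i}-G_1d_{i\beta\gamma}D_{\varphi\beta}R_\gamma
-\frac{G_2}{\sqrt3}D_{\varphi8}R_i ,\qquad \beta,\gamma=4,\dots,7 .
\label{O}
\end{equation}
The operators $L_\alpha$ and $R_\alpha$ generate left and right multiplication
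by $\exp(i\theta\lambda_\alpha/2)$, so that $L_\alpha=D_{\alpha\beta}R_\beta$.
Primes always refer to the initial baryon.

We first recall the radial reduction \cite{ya,gpt}. A sector consists of the
states with given strangeness $S$, isospin $I$ and spin $J$. The wave functions
of one isospin and spin multiplet form a matrix, on which $L_\alpha$ and
$R_\alpha$ with $\alpha=1,2,3,8$ act by left and right matrix multiplication.
This matrix is fixed by its values on $A=\exp(i\nu\lambda_7)$,
$0\le\nu\le\pi/2$. There it is diagonal in $Q=L_3+L_8/\sqrt3$, and we collect
its $d$ diagonal entries in a vector. Put
\[
c=\cos\nu,\quad s=\sin\nu,\quad t=c^2,\quad u=1-t,\quad \partial=d/dt,
\]
and let $U$ label the generator $(\sqrt3\lambda_8-\lambda_3)/4$. The matrix $D$
rotates the planes $(1,4)$ and $(2,5)$ by $\nu$ and the plane $(U,6)$ by
$2\nu$. Solving $L=DR$ gives
\begin{equation}
R_{4,5}=\frac{L_{1,2}-cR_{1,2}}{s},\qquad
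R_6=\frac{L_U-\cos2\nu\,R_U}{\sin2\nu},\qquad R_7=-\frac i2\partial_\nu .
\label{R}
\end{equation}
The Haar measure is $2u\,dt$. Inserting (\ref{R}) into
$\sum_\alpha\|R_\alpha\Psi\|^2$, one finds
\begin{equation}
h=-\frac1u\,\partial\,tu^2\,\partial+\frac34Q^2+\frac{n^2}{4t}
+\frac{X-2c\Lambda}{u}+gu ,
\label{rad}
\end{equation}
where
\[
n=L_U+R_U,\qquad X=L_1^2+L_2^2+R_1^2+R_2^2+\tfrac14S^2,\qquad
\Lambda=L_1R_1+L_2R_2 .
\]
The matrices $Q$, $n$ and $X$ are diagonal, and $n$ has integer entries $n_m$.
The matrix $\Lambda$ is real and symmetric and changes $n$ by one unit. The
combination $X-2\Lambda$ has eigenvalues $j(j+1)$, where $j\ge|S|/2$ is
obtained by coupling $I$ and $J$. We call its eigenvectors $e_j$ and define
$P=(-1)^{n+S}$.

From now on $O$ denotes (\ref{O}) coupled with spin and isospin Clebsch--Gordan
coefficients, so that it maps the sector of $B'$ into that of $B$. For a real
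radial function $\Psi$ the reduced amplitude is
\[
\langle\Psi|O|\Psi'\rangle=\int_0^1 2u\,\Psi\cdot O\Psi'\,dt ,
\]
where the dot product is bilinear.

We continue (\ref{rad}) to the $t$ plane cut along $(-\infty,1]$, with
$c=\sqrt t$ and $s=-i\sqrt{t-1}$. The physical values lie on the upper lip of
$(0,1)$. If each component is divided by $s^{|S|}c^{|n_m|}$, both $h$ and $O$
have coefficients rational in $t$. A \emph{jump} will mean the upper minus the
lower boundary value of these divided functions, with the factor restored on
the upper lip.

The entries of $D$ are at most quadratic in $c$ and $s$. Since $d_{i67}=0$, the
derivative $R_7$ in (\ref{O}) multiplies only entries that are at most linear.
Hence there are constant matrices $O_2$ and $O_1$, read off from (\ref{R}),
such that for any constant vector $\xi$
\begin{equation}
O\,e^{-\kappa c}c^{-5/2}\xi=e^{-\kappa c}c^{-5/2}
\left[c^2O_2+c\,O_1+{\cal O}(1)\right]\xi\qquad(c\to\infty).
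\label{O21}
\end{equation}

Our results are the following. Let $\Psi$ and $\Psi'$ be real normalized
eigenfunctions of levels that are nondegenerate within their sectors.

(i) As $c\to+\infty$, $\Psi\simeq v\,e^{\kappa c}c^{-5/2}$ with a vector
$v\neq0$. Let $\chi$ be the solution of $h\chi=E\chi$ with
$\chi\simeq iPv\,e^{-\kappa c}c^{-5/2}$. Its jump is $\Psi$ on $t<0$, and it is
$\mu\Psi$ on $0<t<1$ for some number $\mu$.

(ii) The amplitude obeys
\begin{equation}
\boxed{\;(\mu-\mu')\,\langle\Psi|O|\Psi'\rangle=8\pi\,v\cdot
\Big[O_1+\frac{2(E'-E)}{\kappa}\,O_2
+\frac{3}{2\kappa}\big(Q^2O_2-O_2Q'^2\big)\Big]P'v'\;}
\label{main}
\end{equation}

(iii) One has $d\mu/d\kappa=8\pi\,v\cdot Pv$. If the state reduces at $g=0$ to
the multiplet $(p,q)=\{8\},\{10\},\{\overline{10}\}$ or $\{27\}$, then
\begin{equation}
\lim_{g\to0}\ \frac g\mu\,\frac{d\mu}{dg}=-(p+q+2).
\label{small}
\end{equation}

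The quantities $E$, $v$ and $\mu$ belong to a single baryon and are the same in
all its decays. The levels in (iii) are nondegenerate at $g=0$. They are
therefore analytic in $g$ and nondegenerate except at isolated values
\cite{kato}. By (\ref{small}), two such states with different $p+q$ have
$\mu\neq\mu'$ except at isolated $g$. At the isolated values the amplitude
follows by continuity. Thus (\ref{main}) determines every decay of $\{10\}$,
$\{\overline{10}\}$ and $\{27\}$ into $\{8\}$.

To prove these statements we begin at the endpoints. Call a radial function
\emph{regular} at $t=0$ or $t=1$ if it comes from a wave function that is
analytic on the group near that locus. The locus $t=0$ has codimension two, and
component $m$ has angular momentum $n_m$ in the normal plane. The locus $t=1$
has codimension four, and the component along $e_j$ is a spherical harmonic of
degree $2j$. The regular functions are therefore
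\[
\psi_m=c^{|n_m|}f_m(t)\quad(t=0),\qquad
\psi=\sum_js^{2j}f_j(t)\,e_j\quad(t=1),
\]
with $f$ holomorphic. Differential operators with polynomial coefficients on
the group preserve regularity. Eigenfunctions are regular at both ends by
ellipticity, so they have no jumps.

Let $z=t$ or $z=u$ be the local variable. On $f$, the operator $h$ acts as
\[
-z(1-z)\partial_z^2-(\Gamma+{\cal O}(z))\,\partial_z+V(z),
\]
with $\Gamma=|n|+1$ or $\Gamma=2j+2$. The matrix $V$ is holomorphic because $h$
preserves regularity. As $\Gamma>0$, the Frobenius recursion can be solved at
every order. So there are $d$ regular solutions of $h\psi=E\psi$, and every
regular $\phi$ can be written as $(h-E)\tilde\phi$ with $\tilde\phi$ regular.

The Wronskian
\[
W(\phi,\psi)=tu^2(\phi\cdot\partial\psi-\partial\phi\cdot\psi)
\]
of two regular functions vanishes at $z=0$. Reduction of order then shows that
every solution is $F\int(tu^2F^TF)^{-1}\xi\,dt$, where $F$ is the matrix of
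regular solutions and $\xi$ is constant. The integrand is meromorphic. Hence
every solution has the form
\begin{equation}
\chi=\rho\ln z+N,
\label{loc}
\end{equation}
where $\rho$ is a regular solution and $z^lN$ is regular for some integer $l$.

The pole of $N$ does not survive pairing with a regular function $\phi$.
Green's identity gives $u\,\phi\cdot\chi=\partial W(\tilde\phi,\chi)$. The part
without a logarithm states that $u\,\phi\cdot N$ is the derivative of a
meromorphic function plus $\pm W(\tilde\phi,\rho)/z$, and the last term is
holomorphic. So $u\,\phi\cdot N$ has no residue. The same holds with $z^l\phi$
in place of $\phi$ for all $l\ge0$, so it has no pole at all. Thus
\begin{equation}
u\,\phi\cdot\chi=(\text{holomorphic})\ln z+(\text{holomorphic}).
\label{pair}
\end{equation}

The product $u\,\Psi\cdot O\chi'$ has the form (\ref{pair}) as well. Indeed, it
equals
\[
u\,(O^T\Psi)\cdot\chi'+\partial\big(u\,\Psi\cdot[O,t]\chi'\big),
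\]
where $O^T$ is the transposed operator. The first term and the expression in
parentheses are covered by (\ref{pair}). In the latter, the coefficient of the
logarithm vanishes at $t=1$ because of the factor $u$. It vanishes at $t=0$
because $[O,t]$ is a first derivative of $|A_{33}|^2$. Differentiation
therefore produces no pole.

We turn to $c=\infty$. Multiplying $\psi$ by $c^{1/2}(c^2-1)$ brings
$h\psi=E\psi$ to the form
\[
\partial_c^2\phi=[\kappa^2+\epsilon/c^2+{\cal O}(c^{-3})]\phi,\qquad
\epsilon=4E-3Q^2+\tfrac{15}4 .
\]
The leading term is a multiple of the identity, so the usual Volterra iteration
\cite{olver} applies unchanged. For each vector $\xi$ it gives a unique
solution with the asymptotic series
\begin{equation}
\chi_\xi=e^{-\kappa c}c^{-5/2}\Big[1+\frac{\epsilon}{2\kappa c}+\cdots\Big]\xi,
\qquad|\arg c|<\frac{3\pi}2 .
\label{asy}
\end{equation}
This solution is analytic in $\kappa$ and $E$, and the series may be
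differentiated. For large $|c|$ define $(T\psi)(c)=P\psi(e^{-i\pi}c)$, which is
continuation once around $t=\infty$. The jump of $\psi$ on the negative axis is
$\psi-T\psi$, and $T\chi_\xi\simeq iP\xi\,e^{\kappa c}c^{-5/2}$. Both
expansions hold for $0\le\arg c\le\pi$.

The solutions $\chi_\xi$ and $T\chi_\xi$ span all solutions, so we may write
$\Psi=\chi_{\xi_1}-T\chi_{\xi_2}$. At $\arg c=0$ this gives the behavior stated
in (i), with $\xi_2=iPv$. At $\arg c=\pi$ the term $\chi_{\xi_1}$ dominates, and
the condition $T\Psi=\Psi$ gives $\xi_1=iPv$. Therefore
\begin{equation}
\Psi=\chi-T\chi,\qquad\chi=\chi_{iPv}.
\label{dec}
\end{equation}
In particular $v\ne0$, and the jump on $t<0$ is $\Psi$.

Let $\rho_1$ be the jump of $\chi$ on $(0,1)$. By (\ref{loc}) it is a solution
regular at $t=1$. The difference $\Psi-\rho_1$ is the change of the lower
branch of $\chi$ on circling $t=0$, so by (\ref{loc}) it is regular at $t=0$.
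Hence $\rho_1$ is regular at both ends and is an eigenfunction with eigenvalue
$E$. The level is nondegenerate, so $\rho_1=\mu\Psi$. This proves (i).

For (ii) consider the function
\begin{equation}
Z(t)=2u\,[\chi\cdot O\Psi'-\Psi\cdot O\chi']
=2u\,[T\chi\cdot O\chi'-\chi\cdot OT\chi'],
\label{Z}
\end{equation}
where the second form follows from (\ref{dec}). On $t<0$ the jumps of the two
terms cancel. On $(0,1)$ the jump is $(\mu-\mu')\,2u\,\Psi\cdot O\Psi'$. At the
endpoints $Z$ is at most logarithmic, by (\ref{pair}) and the remark after it.

In the second form of (\ref{Z}) the exponentials cancel, since both baryons
have the same $\kappa$. So $Z$ has at most a pole at infinity, and its Laurent
series is given by (\ref{asy}). The series of the second term is that of the
first with $c\to-c$, because $T^2$ changes the sign of the series (\ref{asy}).
Cauchy's theorem for a contour around $[0,1]$ now yields
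\begin{equation}
(\mu-\mu')\langle\Psi|O|\Psi'\rangle=-2\pi i\,[t^{-1}]\,Z
=-8\pi i\,[c^{-2}]\,(1-c^2)\,T\chi\cdot O\chi' ,
\label{res}
\end{equation}
where $[c^{-2}]$ extracts the coefficient of $c^{-2}$. This holds for any
first-order operator with polynomial coefficients, and it involves finitely
many terms of (\ref{asy}). For the operator (\ref{O}) we insert (\ref{O21}) and
\[
T\chi=-e^{\kappa c}c^{-5/2}\Big[1-\frac{\epsilon}{2\kappa c}+\cdots\Big]v .
\]
The right side becomes
$8\pi\,v\cdot[O_1+(O_2\epsilon'-\epsilon O_2)/2\kappa]P'v'$, which is
(\ref{main}).

For (iii) we apply the same contour to
$2u\,[\partial_\kappa\chi\cdot\Psi-\partial_\kappa\Psi\cdot\chi]$. Its jump is
zero on $t<0$ and $2u\,\Psi\cdot\Psi\,d\mu/d\kappa$ on $(0,1)$. At infinity it
behaves as $4i\,v\cdot Pv/t$. Hence $d\mu/d\kappa=8\pi\,v\cdot Pv$, the
analogue of the formula of Fuchs for prolate eigenvalues \cite{fuchs}.
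Evaluating the constant Wronskian at infinity gives
$W(\Psi,\chi)=-i\kappa\,v\cdot Pv$, so that
\begin{equation}
g\,\frac{d\mu}{dg}=4\pi i\,W(\Psi,\chi).
\label{fu}
\end{equation}

To take the limit, consider the matrices
\[
\Omega=\chi\otimes\Psi-\Psi\otimes\chi,\qquad
\tilde\Omega=\partial_c\chi\otimes\Psi-\partial_c\Psi\otimes\chi .
\]
They have no jumps, their poles at $t=0,1$ are of bounded order, and by
(\ref{dec}) they are ${\cal O}(c^{-5})$. They thus lie in a fixed
finite-dimensional space of functions rational in $c$ and $s$.

Subtract a multiple of $\Psi$ from $\chi$ so that their initial data at a fixed
ordinary point are orthogonal, and rescale those of $\chi$ to unit length. This
multiplies $\Omega$, $\tilde\Omega$, $W$ and the jumps by a common factor. Any
sequence $g\to0$ has a subsequence along which the new $\chi$ converges to a
solution $\chi_0$ of the $g=0$ equation, independent of $\Psi_0=\lim\Psi$. The
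limits of $\Omega$ and $\tilde\Omega$ are still ${\cal O}(c^{-5})$.

With $k=p+q$ we have $\Psi_0\simeq c^k\xi$, where $\xi\neq0$ is real up to a
phase. The reason is that the extreme eigenvector of $\lambda_7$ in $(p,q)$ has
a component in every isospin multiplet, by the Iwasawa decomposition. Choose
$m$ with $\xi_m\ne0$. The bound on
$\tilde\Omega_{mm}=\Psi_{0m}^2\,\partial_c(\chi_{0m}/\Psi_{0m})$ fixes the
behavior of $\chi_{0m}$, and the bound on $\Omega$ fixes that of the other
components. After subtracting a further multiple of $\Psi_0$,
\[
\chi_0=\zeta\,c^{-k-4}\xi+{\cal O}(c^{-k-5}).
\]
At $g=0$ the exponents at infinity are $-2\pm(4E+4-3Q^2)^{1/2}$. For our
multiplets
\[
4E+4=(k+2)^2+\tfrac13(p-q)^2<(k+3)^2 .
\]
So no nonzero solution is ${\cal O}(c^{-k-5})$, and $\zeta\neq0$.

Since $\chi_0$ decays, its jump on $t<0$, a multiple of $\Psi_0$, vanishes.
Cauchy's theorem for $2u\,\Psi_0\cdot\chi_0$ shows that its jump on $(0,1)$ is
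$4\pi i\zeta(\xi\cdot\xi)\Psi_0$. On the other hand
$W(\Psi_0,\chi_0)=-(k+2)\,\zeta\,\xi\cdot\xi$. By (\ref{fu}) the ratio gives
(\ref{small}), which completes the proof.

We now work out $\Theta^+\to NK$ and $N_{\overline{10}}\to N\eta,N\pi$. In the
nucleon sector the wave function is ${\rm diag}(\psi_2,\psi_1)$, with
$\psi_1=cf_1$ and $\psi_2=c^2f_2$. On $(\psi_1,\psi_2)$ one has
\[
Q^2=(1,0),\quad L_U=R_U=(-\tfrac12,-1),\quad P=(-1,1),\quad X=1,
\]
and $2\Lambda$ exchanges the two components. For $\Theta^+$ the wave function
is the row $(0,\psi)$, with $\psi=c^2s\,\theta$ and
\[
Q^2=1,\quad L_U=-\tfrac32,\quad R_U=-\tfrac12,\quad P=-1,\quad X=\tfrac34,
\quad\Lambda=0 .
\]
With $\delta=(f_1-f_2)/u$, Eq.~(\ref{rad}) reads
\begin{align}
tu\,\partial^2\theta+(3-6t)\,\partial\theta+(E-6-gu)\,\theta&=0,\label{th}\\
tu\,\partial^2f_1+(2-4t)\,\partial f_1+(E-2-gu)f_1&=f_2+\delta,\nonumber\\
tu\,\partial^2f_2+(3-5t)\,\partial f_2+(E-3-gu)f_2&=-\delta .\label{nu}
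\end{align}

The direction of $v$ for a nucleon state follows from the first-order system
\begin{equation}
\partial f_1=\delta+af_2,\qquad t\,\partial f_2=-\delta-3f_2+bf_1 .
\label{fo}
\end{equation}
Differentiating once shows that its solutions satisfy (\ref{nu}) with $a+b$ in
place of $E$ and $ab$ in place of $g$. For $E^2\ne4g$ the two orderings of the
roots $a,b$ supply all four solutions of (\ref{nu}). The map
\[
(f_1,f_2)\mapsto\big(t\partial f_2+\delta+3f_2-\tfrac12Ef_1,\
\delta-\partial f_1+\tfrac12Ef_2\big)
\]
multiplies them by $\pm(b-a)/2$. It therefore sends solutions to solutions,
also for $E^2=4g$ by continuity, and it sends regular solutions to regular
ones. (At $g=0$ such a second operator is supplied by the cubic Casimir
\cite{gpt}.) A nondegenerate eigenfunction is thus an eigenvector of this map
with a real eigenvalue. It obeys (\ref{fo}) with positive numbers
\begin{equation}
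a+b=E,\qquad ab=g ,
\end{equation}
and the large-$t$ limit of (\ref{fo}) gives $v=v_1(1,\sqrt g/a)$.

The roots never coincide. Integrating $\partial[u^2(f_1^2-tf_2^2)]$ with the
help of (\ref{fo}) gives
\[
2(b-a)\int_0^1u^2f_1f_2\,dt=f_1(0)^2+3\int_0^1u^2f_2^2\,dt>0 .
\]
At $g=0$ the octet has $f=(1,1)$ and $(a,b)=(0,3)$, while the antidecuplet has
$f=(3t-2,1)$ and $(a,b)=(6,0)$. Hence $b>a$ for $N$ and $a>b$ for
$N_{\overline{10}}$ at all $g$.

The number $\mu$ and the length of $v$ follow from endpoint values. The
decaying solution of (\ref{fo}) has leading vector proportional to $Pv$, so
$\chi$ satisfies (\ref{fo}) too. The Wronskians of (\ref{th}) and (\ref{fo})
then give
\begin{equation}
\partial\frac{\chi}{\psi}=\frac{i\kappa v^2}{t^3u^3\theta^2}\quad(\Theta^+),
\qquad
\partial\frac{\chi_1}{\psi_1}=\frac{i\kappa v_1^2}{a}\,
\frac{a-1/u}{t^2u^2f_1^2}\quad(N,\ N_{\overline{10}}).
\label{quot}
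\end{equation}
The constants are fixed by the behavior $-ie^{-2\kappa c}$ of both quotients.
Let the residues of $1/(t^3u^3\theta^2)$ at $t=0$ and $t=1$ be $y$ and $-x$.
Let those of $(a-1/u)/(t^2u^2f_1^2)$ be $-y$ and $x$. Two Taylor coefficients of
(\ref{th}) at each end give, for $\Theta^+$,
\begin{equation}
x=\frac{E(E-2)-g}{4\,\theta(1)^2},\qquad
y=\frac{(E-g)(E-g-2)+g}{4\,\theta(0)^2}.
\label{xyT}
\end{equation}
From (\ref{fo}) one finds $\partial f_1(0)/f_1(0)=1+(a-1)(b-1)/2$ and
\[
\frac{f_1}{f_1(1)}=1+l_1u-\frac{bl_1+(3a-4)l_2}{8}\,u^2+\cdots,\qquad
l_1=1-\frac{b+2a}3,\quad l_2=2-\frac{2b+a}3 .
\]
For the nucleon states this gives
\begin{equation}
x=\frac{b^2-a^2+b+2a}{4f_1(1)^2},\qquad
y=\frac{1+(a-1)^2(b-1)}{f_1(0)^2}.
\label{xyN}
\end{equation}
The endpoint values in the denominators are nonzero, since each determines the
whole Taylor series. By (i), $2\pi i$ times the residues of (\ref{quot}) are
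$1-\mu$ at $t=0$ and $\mu$ at $t=1$. Therefore
\begin{equation}
\mu=\frac{x}{x-y},\qquad
v^2=\frac{-1}{2\pi\kappa(y-x)}\quad(\Theta^+),\qquad
v_1^2=\frac{a}{2\pi\kappa(y-x)}\quad(N,\ N_{\overline{10}}).
\label{muv}
\end{equation}

It remains to write down the operators. We form
$\sum_i(O_{\varphi i}\Psi')\sigma_i={\rm diag}(\Phi_2,\Phi_1)$. For the kaon we
use $D_{\varphi\beta}=(A\lambda_\beta A^\dagger)_{\varphi3}$ in row
$\varphi=1,2$. For the pion we contract with $\sigma_\varphi$ on the left. From
(\ref{R}), the kaon operator is
\begin{align*}
\Phi_1&=\Big\{(\tfrac32G_2-G_0)sc+G_1\Big[\frac{(c^2-s^2)(1+s^2)}{4sc}
+\frac{c^3}s+\frac14\partial_\nu\Big]\Big\}\psi,\\
\Phi_2&=\Big\{-2G_0s+G_1\Big[\frac1s+\frac c2\,\partial_\nu\Big]\Big\}\psi .
\end{align*}
The $\eta$ operator is
\begin{align*}
\tfrac2{\sqrt3}\Phi_1&=-[G_0s^2+G_2(c^2-\tfrac12s^2)]\psi_1
-G_1[c\psi_2-(c^2+\tfrac12s^2)\psi_1],\\
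\tfrac2{\sqrt3}\Phi_2&=[G_0s^2-G_2(c^2-\tfrac12s^2)]\psi_2
-G_1[c\psi_1+(s^2-c^2)\psi_2],
\end{align*}
and the pion operator is
\begin{align*}
\Phi_1&=G_0[2c\psi_2+\tfrac12(1+c^2)\psi_1]+\tfrac34G_2s^2\psi_1
-G_1\Big[\Big(c-\frac{s^2}c+\frac s2\partial_\nu\Big)\psi_2
-\frac{3+c^2}4\psi_1\Big],\\
\Phi_2&=G_0[2c\psi_1+\tfrac12(1+c^2)\psi_2]-\tfrac34G_2s^2\psi_2
-G_1\Big[c^2\psi_2-\Big(c+\frac{s^2}{2c}+\frac s2\partial_\nu\Big)\psi_1\Big].
\end{align*}
The matrices in (\ref{O21}) follow from $s\simeq-ic$ and
$\partial_\nu\to s(\kappa+5/2c)$. For the kaon, for instance,
\[
O_2=i\big(G_0+\tfrac12G_1-\tfrac32G_2,\ -\tfrac12\kappa G_1\big),\qquad
O_1=i\big(-\tfrac14\kappa G_1,\ 2G_0-\tfrac54G_1\big).
\]

Put $\omega=E'-E=2I_2(M'-M)$ and $r=b/a'$. The right side of (\ref{main}) is
$-8\pi v_1/\sqrt g$ times $iv'G_K$, $\frac{\sqrt3}2v_1'G_\eta$ and $v_1'G_\pi$
in the three cases, where
\begin{align}
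G_K&=(\omega+2b)\,G_0-\big[(b-\tfrac12)\omega+\tfrac12(b+g)\big]G_1
-\tfrac32\,\omega\,G_2,\nonumber\\
G_\eta&=\omega(1+r)\,G_0-\big[b-b'+\omega(2r-\tfrac12)\big]G_1
-\tfrac32\,\omega(1-r)\,G_2,\nonumber\\
G_\pi&=\big[2(b-b')+\tfrac12\omega(1-r)\big]G_0
-\omega\big(b+b'-r-\tfrac14\big)G_1-\tfrac34\,\omega(1+r)\,G_2 .
\label{G}
\end{align}
The coefficient of $G_0$ in $G_K$ is $E'+b-a>0$. The coefficient in $G_\eta$ is
also positive. Indeed the off-diagonal potential in (\ref{rad}) is negative, so
the nucleon is a nondegenerate ground state and $\omega>0$. Since the right
side of (\ref{main}) can be nonzero only if $\mu\neq\mu'$, these three decays
have $\mu\ne\mu'$ for every $g>0$.

Let $\bar A^2$ be the squared amplitude divided by the squared meson momentum,
summed over final spins and charges. The Wigner--Eckart theorem makes it
$\frac12$, $1$ and $\frac13$ times the squared reduced amplitude for $K$,
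$\eta$ and $\pi$. Combining this with (\ref{main}) and (\ref{muv}), we arrive at
\begin{gather}
\bar A^2(\Theta^+\to NK)=\tfrac12{\cal F}G_K^2,\nonumber\\
\bar A^2(N_{\overline{10}}\to N\eta)=\tfrac34{\cal F}G_\eta^2,\qquad
\bar A^2(N_{\overline{10}}\to N\pi)=\tfrac13{\cal F}G_\pi^2,\label{A}\\
{\cal F}=\frac{4aa'\,(y-x)(y'-x')}{g^2\,(xy'-x'y)^2},\nonumber
\end{gather}
with $a'=1$ in ${\cal F}$ for $\Theta^+$. These formulas contain all
representations.

As $g\to0$ one has $\omega\to3$, $b\to3$, $b'\to0$ and $r\to\frac12$. Then
$G_K$, $G_\eta$ and $G_\pi$ tend to $9$, $\frac92$ and $\frac{27}4$ times
$G_0-G_1-\frac12G_2$, the combination found in \cite{dpp}. For $g>0$ the
condition for $\Theta^+$ to decouple is $G_K=0$. At given $g$ it involves only
the two energies.

For an illustration we take $I_2=2.91\times10^{-3}\,{\rm MeV}^{-1}$ and
$|\alpha|=750$ MeV from \cite{lp}, so that $g=6.5475$. Table \ref{t1} lists the
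data of the three states. They were obtained by hand from about ten Taylor
coefficients of (\ref{th}) and (\ref{fo}) at $t=0$, with $E$ fixed by requiring
an entire solution. We attach no rigorous error to these numbers, and the
proofs do not use them. They give
\[
\bar A^2(\Theta^+\to NK)=\tfrac35\,(0.967\,G_0-1.456\,G_1-0.444\,G_2)^2 .
\]
The mixing amplitudes of \cite{lp} give $0.947$, $1.387$ and $0.440$ for the
three coefficients. As a check, the $G_0$ term of the reduced amplitude has
magnitude $1.0590\,G_0$ both from (\ref{main}) and from integrating the product
of the two Taylor series directly.

Table \ref{t2} uses $G_0=17.5$ and $G_1=8.75$ from \cite{lp}. We take
$G_2=2.0$, which follows from their parametrization with $F/D=0.59$ \cite{pra2}
and reproduces their entry for $\Theta^+$. The omitted multiplets change the
individual coefficients above by at most $5\%$. The cancellation turns this
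into a $15\%$ change in $\bar A^2(\Theta^+\to NK)$.

\begin{table}[h]
\caption{\label{t1}Single-baryon data at $g=6.5475$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $E$ & $a$ & $b$ & $x$ & $y$\\ \hline
$N$ & 5.5798 & 1.6781 & 3.9017 & 0.8003 & 10.301\\
$\Theta^+$ & 9.0230 & -- & -- & 0.3604 & 0.4281\\
$N_{\overline{10}}$ & 9.7612 & 9.0366 & 0.7246 & $-3.4014$ & $-3.1700$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{\label{t2}$\bar A^2$ from Eq.~(\ref{A}) and from three multiplets
\cite{lp}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & \multicolumn{2}{c}{all three operators}
 & \multicolumn{2}{c}{$G_1=G_2=0$}\\
Decay & Eq.~(\ref{A}) & Ref.~\cite{lp} & Eq.~(\ref{A}) & Ref.~\cite{lp}\\ \hline
$\Theta^+\to N+K$ & 6.5 & 7.60 & 172 & 165\\
$N_{\overline{10}}\to N+\eta$ & 7.1 & 6.6 & 24 & 24\\
$N_{\overline{10}}\to N+\pi$ & 0.45 & 0.61 & 17 & 15.2\\
\end{tabular}
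\end{ruledtabular}
\end{table}

In summary, the double sum over mixed representations in a decay amplitude
reduces to one residue at infinity. The result (\ref{main}) covers all the
decuplet and antidecuplet decays considered in \cite{lp}, and we have reduced
three of them to the elementary form (\ref{A}). The single-baryon data remain
transcendental functions of $g$, but each set is computed only once.

Walliser and Weigel \cite{ww} have argued that the physical $\Theta^+$ vertex is
not the axial current (\ref{O}). They find instead the $G_1$ structure,
together with $d_{i\beta\gamma}D_{\varphi\beta}D_{8\gamma}$ once the symmetry is
broken. Our result does not depend on this choice, since the first operator is
contained in (\ref{G}) and the second is covered by (\ref{res}). It does depend
on the Hamiltonian. A subleading term $D_{8i}R_i$ in $h$ would give the
components different values of $\kappa$. The exponentials in (\ref{Z}) would
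then no longer cancel, and we have no corresponding formula for that case.

\end{document}
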